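\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Long-time limits of integrable Schr\"odinger flows]{Long-time limits of integrable Schr\"odinger flows on the torus: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anantharaman, Fermanian-Kammerer and Maci\`a showed that the time scale $1/h$ is a threshold for the Schr\"odinger flow of $H(hD_x)$ on the torus. On shorter scales, solutions can concentrate on any classical orbit. From that scale on, if the Hessian of $H$ is definite, all time-averaged limits of position densities are absolutely continuous. We prove this theorem using only Fourier series, Taylor's formula and a dimension count. The main point is that, once a set of Fourier modes of arbitrarily small mass has been deleted from the data, the limiting density is a trigonometric polynomial in the position variable.
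\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and its time scales}

Let $H\in\cC^2(\R^d;\R)$ and $\T^d=(\R/2\pi\Z)^d$. We study the solutions of
\[
ih\partial_t\psi_h=H(hD_x)\psi_h\quad\text{on }\R\times\T^d,\qquad \psi_h|_{t=0}=u_h,
\]
for small $h>0$ and large times. They are given by $\psi_h(t)=S_h^tu_h$, where
\[
S_h^tu=\sum_{k\in\Z^d}e^{-itH(hk)/h}\,\wh u(k)\,e_k,\qquad e_k(x)=(2\pi)^{-d/2}e^{ik\cdot x},
\]
and the $\wh u(k)$ are the coefficients of $u$ in the orthonormal basis $(e_k)$. Throughout, $h$ tends to $0$ along a sequence. The data $(u_h)$ are \emph{normalised} if $\|u_h\|_{L^2}=1$, and \emph{$h$-oscillating} if
\begin{equation}\label{e:osc}
\lim_{R\to\infty}\ \limsup_{h\to0}\sum_{|hk|>R}|\wh u_h(k)|^2=0.
\end{equation}

A \emph{time scale} is a family $\tau=(\tau_h)$ of positive numbers with $\tau_h\to\infty$. As in \cite{AFM12}, we write $\cM(\tau)$ for the set of weak-$*$ limits of the densities $|S_h^{\tau_ht}u_h|^2$ over all normalised, $h$-oscillating sequences. Its elements are thus the measurable families $\nu(t,\cdot)$ of probability measures on $\T^d$ such that, for one of these sequences,
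\[
\int_\R\theta(t)\int_{\T^d}f(x)\,|S_h^{\tau_ht}u_h(x)|^2\,dx\,dt\longrightarrow\int_\R\theta(t)\int_{\T^d}f(x)\,\nu(t,dx)\,dt
\]
for all $\theta\in L^1(\R)$ and $f\in\cC(\T^d)$. The convergence takes place in the dual of the separable space $L^1(\R;\cC(\T^d))$. The dual norm, which we denote by $\|\cdot\|_*$, is the essential supremum in $t$ of the total variation.

\subsection{Limits in phase space}\label{s:wigner}

The \emph{Wigner distribution} of $u\in L^2(\T^d)$ acts on a symbol $a(x,\xi)=\sum_{m\in\Z^d}a_m(\xi)e^{-im\cdot x}$ in $\cC_c^\infty(\T^d\times\R^d)$ by
\begin{equation}\label{e:wigner}
\langle w^h_u,a\rangle=\sum_{k,m\in\Z^d}a_m\Big(hk+\frac{hm}2\Big)\,\wh u(k+m)\,\overline{\wh u(k)}.
\end{equation}
This is the expectation of the Weyl quantization of $a$ in the state $u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:bound}
|\langle w^h_u,a\rangle|\le\|u\|_{L^2}^2\sum_m\sup|a_m|.
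\end{equation}
Let $w_h(t)$ be the Wigner distribution of $S_h^{\tau_ht}u_h$. It is classical that, if $(u_h)$ is bounded in $L^2$, there are a subsequence and positive measures $\mu(t,\cdot)$ of bounded mass such that $\int\theta(t)\langle w_h(t),a\rangle\,dt\to\int\theta(t)\langle\mu(t,\cdot),a\rangle\,dt$ for all $\theta\in L^1(\R)$ and all such $a$; see \cite{Ge,Ma09}. The set of these \emph{semiclassical measures} $\mu$, for normalised data, is denoted by $\tM(\tau)$.

The classical flow is $\phi_s(x,\xi)=(x+s\,dH(\xi),\xi)$. The \emph{uniform orbit measure} $\mu_{x_0,\xi_0}$ is the weak limit of $T^{-1}\int_0^T\delta_{\phi_s(x_0,\xi_0)}\,ds$ as $T\to\infty$. A momentum $\xi$ is \emph{resonant} if $dH(\xi)\cdot m=0$ for some $m\in\Z^d\setminus\{0\}$.

\subsection{Regularity of the limits}

Our purpose is to give a short proof of the following result of Anantharaman, Fermanian-Kammerer and Maci\`a \cite[Theorem 1.2]{AFM12}, who state it for smooth $H$.

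\begin{theorem}\label{t:main}
(1) If $h\tau_h\to0$, then every uniform orbit measure belongs to $\tM(\tau)$. Moreover, $\cM(\tau)$ has elements singular with respect to $dt\,dx$ if and only if there exists a resonant momentum.

(2) If $\liminf_{h\to0}h\tau_h>0$ and $d^2H(\xi)$ is definite for every $\xi\in\R^d$, then
\[
\cM(\tau)\subseteq L^\infty(\R;L^1(\T^d)).
\]
\end{theorem}

The hypothesis in (2) covers both $\tau_h\sim1/h$ and $\tau_h\gg1/h$.

\begin{remark}
The existence of a resonant momentum is left implicit in \cite{AFM12}. It is automatic if $H$ has a critical point. It is also automatic if $d\ge2$ and $d^2H$ is invertible somewhere, since the range of $dH$ then contains a rational vector. It fails for $H(\xi)=e^\xi$ in dimension one, and in that case $\cM(\tau)$ contains only the normalised Lebesgue measure.
\end{remark}

For $H(\xi)=|\xi|^2$ and $\tau_h=1/h$, statement (2) is due to Bourgain \cite{Bo}; see also \cite{Ja} for eigenfunctions. His method groups lattice points into well-separated clusters and uses an induction on their dimension. It has recently been applied to observability in \cite{BZ,LY}. A second method, based on two-microlocal measures, was developed by Maci\`a \cite{Ma10} and by Anantharaman and Maci\`a \cite{AM}, and extended to general $H$ in \cite{AFM12} and its expanded version \cite{AFM15}. It microlocalises repeatedly along decreasing chains of submodules of $\Z^d$ and builds an operator-valued measure for each chain; a separate argument then reduces longer time scales to $1/h$. That construction also gives a propagation law for the limits, which we do not recover. Finally, absolute continuity follows whenever the solutions obey a frequency-independent $L^p$ bound with $p>2$. Such bounds give more information but lie much deeper; see the recent preprint \cite{Dec} on decoupling.

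Our argument also gives the microlocal form of (2), which is \cite[Theorem 1.6]{AFM12} when $\tau_h=1/h$. Let $D_H$ be the open set on which $d^2H$ is definite. For $\mu\in\tM(\tau)$, let $\bar\mu$ be the marginal of $\mu(t,\cdot)$ in $\xi$. By \eqref{e:wigner}, it is the vague limit of $\sum_k|\wh u_h(k)|^2\delta_{hk}$, so it is independent of $t$.

\begin{theorem}\label{t:micro}
Suppose $\liminf_{h\to0}h\tau_h>0$ and let $\mu\in\tM(\tau)$. For almost every $t$, the restriction of $\mu(t,\cdot)$ to $\T^d\times D_H$ is absolutely continuous with respect to $dx\otimes\bar\mu$.
\end{theorem}

\subsection{Deleting frequencies}

The $m$-th Fourier coefficient of the position density is a sum over pairs of frequencies $(k,k+m)$. Averaging over times of order at least $1/h$ retains only the pairs whose energies differ by $O(h^2)$. We show that, after deleting a small part of the data, such pairs occur for only finitely many $m$.

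To do so we attach to each frequency the vector space spanned by its approximate resonances of size at most $R$. The dimension of this space increases with $R$ and is at most $d$. Hence, for most of the mass, the space stops growing at some fixed size $L$. We delete the other frequencies, and definiteness of the Hessian then bounds $|m|$ in terms of $L$. There is no induction and no decomposition into submodules or clusters, and all time scales in (2) are treated together.

The ingredients have familiar origins. Sorting momenta by their approximate resonances, and using convexity to bound displacements in resonant directions, goes back to Nekhoroshev \cite{Ne}; see \cite{BLM} for a quantum version. Resonances of width $Rh$, with $h\to0$ before $R\to\infty$, are those examined in \cite{Ma10,AM,AFM12}. Our choice of two sizes between which a bounded monotone quantity hardly varies is borrowed from concentration-compactness \cite{Li}. What we add is the observation that a single application of this device, to the mean dimension of the resonance space, proves the theorem.

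\subsection{Organisation of the article}

Section~\ref{s:res} selects the frequencies to be kept; Proposition~\ref{p:select} is the key statement. Theorems~\ref{t:main}(2) and~\ref{t:micro} are deduced from it in Section~\ref{s:ac}. Section~\ref{s:ex} contains the examples that prove Theorem~\ref{t:main}(1).

\section{Resonances among the frequencies of the data}\label{s:res}

\subsection{Time averages and energy gaps}

For $k,m\in\Z^d$ and $\theta\in L^1(\R)$, set
\[
\gamma_h(k,m):=\frac{H(hk+hm)-H(hk)}{h^2},\qquad \wh\theta(s):=\int_\R\theta(t)e^{-ist}\,dt.
\]
Recall that $\wh\theta$ is continuous and tends to $0$ at infinity. Inserting the Fourier series of $S_h^{\tau_ht}u_h$ in \eqref{e:wigner} gives, for $b\in\cC_c^\infty(\R^d)$,
\begin{multline}\label{e:formula}
\int_\R\theta(t)\,\big\langle w_h(t),b(\xi)e^{-im\cdot x}\big\rangle\,dt\\
=\sum_{k\in\Z^d}\wh\theta\big(h\tau_h\gamma_h(k,m)\big)\,b\Big(hk+\frac{hm}2\Big)\,\wh u_h(k+m)\,\overline{\wh u_h(k)}.
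\end{multline}
By Parseval's identity the formula also holds for $b=1$, the left-hand side being read as $\iint\theta(t)e^{-im\cdot x}|S_h^{\tau_ht}u_h|^2\,dx\,dt$.

\subsection{Resonance spaces}

For $p\in\R^d$ and an integer $R\ge1$, define
\[
V_R(p):=\operatorname{span}_\R\big\{m\in\Z^d:\ |m|\le R,\ |p\cdot m|\le R\big\}.
\]
These subspaces of $\R^d$ increase with $R$.

\begin{lemma}\label{l:lin}
There is a constant $C_R$, depending only on $R$ and $d$, such that $|p\cdot v|\le C_R|v|$ for all $p\in\R^d$ and all $v\in V_R(p)$.
\end{lemma}

\begin{proof}
Extract a basis $m_1,\dots,m_r$ of $V_R(p)$ from its generating set. If $v=\sum\alpha_jm_j$, then $|p\cdot v|\le R\sum|\alpha_j|\le RA|v|$, where $A$ depends only on the basis. Only finitely many bases can be formed from integer vectors of length at most $R$.
\end{proof}

\subsection{Selection of frequencies}

\begin{proposition}\label{p:select}
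Let $K\subset D_H$ be compact, let $(u_h)$ be normalised and let $\eps>0$. After passing to a subsequence, one can find a number $N$ and sets $G_h\subseteq\{k\in\Z^d:hk\in K\}$ such that
\begin{equation}\label{e:mass}
\sum_{hk\in K,\ k\notin G_h}|\wh u_h(k)|^2\le\eps^2
\end{equation}
and, for each fixed $m\in\Z^d$ with $|m|>N$,
\begin{equation}\label{e:gap}
\inf\big\{|\gamma_h(k,m)|:\ k\in G_h,\ k+m\in G_h\big\}\longrightarrow+\infty\qquad\text{as }h\to0,
\end{equation}
with the convention $\inf\emptyset=+\infty$.
\end{proposition}

\begin{proof}
\emph{First step: construction of $G_h$.} Put $p_h(k):=dH(hk)/h$ and consider the mean dimension
\[
\rho_h(R):=\sum_{k\in\Z^d}|\wh u_h(k)|^2\,\dim V_R(p_h(k))\in[0,d],\qquad\rho(R):=\limsup_{h\to0}\rho_h(R).
\]
Choose $L$ with $\rho(L)>\sup_R\rho(R)-\eps^2$, and pass to a subsequence along which $\rho_h(L)\to\rho(L)$. For each fixed $R\ge L$, the inequality
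\begin{equation}\label{e:flat}
\rho_h(R)-\rho_h(L)\le\eps^2
\end{equation}
then holds for all small $h$. Therefore the largest integer $R_h\in[L,L+1/h]$ satisfying \eqref{e:flat} tends to infinity. Define
\[
G_h:=\big\{k\in\Z^d:\ hk\in K,\ V_{R_h}(p_h(k))=V_L(p_h(k))\big\}.
\]
When these two nested spaces differ, their dimensions differ by at least $1$. So \eqref{e:mass} follows from \eqref{e:flat} with $R=R_h$.

\smallskip
\emph{Second step: the gaps.} By compactness, there is $c>0$ such that $|d^2H(\xi)v\cdot v|\ge c|v|^2$ for all $\xi\in K$ and $v\in\R^d$. We take $N:=2C_L/c$.

Fix $m\ne0$ for which \eqref{e:gap} fails. Along a further subsequence there are points $k=k_h$ such that $k$ and $k+m$ lie in $G_h$ and $\gamma_h(k,m)$ stays bounded. Let $p$ be either $p_h(k)$ or $p_h(k+m)$. Since $d^2H$ is bounded near $K$, Taylor's formula gives
\[
p\cdot m=\gamma_h(k,m)+O(|m|^2),
\]
so $p\cdot m$ stays bounded too. As $R_h\to\infty$, for small $h$ we have $m\in V_{R_h}(p)$, and this space equals $V_L(p)$ by the definition of $G_h$. Lemma~\ref{l:lin} now gives $|p\cdot m|\le C_L|m|$ for both choices of $p$. On the other hand, $d^2H$ is uniformly continuous near $K$, so
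\[
\big(p_h(k+m)-p_h(k)\big)\cdot m=d^2H(hk)m\cdot m+o(1).
\]
Letting $h\to0$, we find $c|m|^2\le2C_L|m|$, that is, $|m|\le N$.
\end{proof}

\section{Absolute continuity at and beyond the threshold}\label{s:ac}

In this section we assume that $\liminf_{h\to0}h\tau_h>0$.

\subsection{Proof of Theorem \ref{t:main}(2)}

Let $\nu\in\cM(\tau)$ come from the data $(u_h)$, and let $\eps>0$. By \eqref{e:osc}, there is a closed ball $K$ such that $\sum_{hk\notin K}|\wh u_h(k)|^2\le\eps^2$ for small $h$. Apply Proposition~\ref{p:select} and set
\begin{equation}\label{e:v}
v_h:=\sum_{k\in G_h}\wh u_h(k)\,e_k.
\end{equation}
Then $\|v_h\|_{L^2}\le1$ and $\|u_h-v_h\|_{L^2}\le\sqrt2\,\eps$. After a further extraction, the densities $|S_h^{\tau_ht}v_h|^2$ have a weak-$*$ limit $\nu'$.

Fix $|m|>N$ and $\theta\in L^1(\R)$. We use \eqref{e:formula} for $v_h$ with $b=1$, then the Cauchy--Schwarz inequality, then \eqref{e:gap}:
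\begin{equation}\label{e:vanish}
\Big|\iint\theta(t)e^{-im\cdot x}|S_h^{\tau_ht}v_h|^2\,dx\,dt\Big|\le\sup_{k,\,k+m\in G_h}\big|\wh\theta\big(h\tau_h\gamma_h(k,m)\big)\big|\longrightarrow0.
\end{equation}
Hence, for almost every $t$, the measure $\nu'(t,\cdot)$ is a trigonometric polynomial with frequencies in $\{|m|\le N\}$. Its coefficients are bounded measurable functions of $t$, so $\nu'\in L^\infty(\R;L^1(\T^d))$.

Since $S_h^t$ is unitary, we have for every $t$
\[
\big\||S_h^{t}u_h|^2-|S_h^{t}v_h|^2\big\|_{L^1}\le\|u_h-v_h\|_{L^2}\big(\|u_h\|_{L^2}+\|v_h\|_{L^2}\big)\le3\eps.
\]
The dual norm is weak-$*$ lower semicontinuous, so $\|\nu-\nu'\|_*\le3\eps$. As $\eps$ is arbitrary and $L^\infty(\R;L^1(\T^d))$ is complete for the norm $\|\cdot\|_*$, this space contains $\nu$. \qed

\subsection{Proof of Theorem \ref{t:micro}}

Let $\mu$ come from the data $(u_h)$. Take $\eps>0$ and an open set $U$ with compact closure $K\subset D_H$. Apply Proposition~\ref{p:select}, define $v_h$ by \eqref{e:v} and put $r_h:=u_h-v_h$. After extraction, the data $(v_h)$ and $(r_h)$ give rise to semiclassical measures $\mu'$ and $\mu''$. The expression \eqref{e:wigner} is a quadratic form in $u$, so
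\[
w^h_{v+r}+w^h_{v-r}=2w^h_v+2w^h_r.
\]
Since semiclassical measures are positive, it follows that $\mu\le2\mu'+2\mu''$. The marginals in $\xi$ satisfy $\bar\mu'\le\bar\mu$ and, by \eqref{e:mass}, $\bar\mu''(U)\le\eps^2$.

Consider the complex measures $\mu'_m(t,d\xi):=\int_{\T^d}e^{-im\cdot x}\mu'(t,dx,d\xi)$, which satisfy $|\mu'_m(t,\cdot)|\le\bar\mu$. The estimate \eqref{e:vanish} applies to \eqref{e:formula} for any $b$, with an extra factor $\sup|b|$. Letting $b$ run over a countable dense family, we see that for almost every $t$ all the $\mu'_m(t,\cdot)$ with $|m|>N$ vanish. Thus
\[
\mu'(t,dx,d\xi)=(2\pi)^{-d}\sum_{|m|\le N}e^{im\cdot x}\,dx\,\mu'_m(t,d\xi)
\]
is absolutely continuous with respect to $dx\otimes\bar\mu$. The singular part of $\mu(t,\cdot)$ therefore gives mass at most $2\eps^2$ to $\T^d\times U$, for almost every $t$. It remains to let $\eps$ tend to $0$ and $U$ increase to $D_H$ along sequences. \qed

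\section{Examples of concentration below the threshold}\label{s:ex}

We now assume that $h\tau_h\to0$ and prove Theorem~\ref{t:main}(1). As in \cite[Section 4.1]{AFM12}, we use wave packets too narrow in frequency to disperse by time $\tau_h$.

\subsection{Uniform orbit measures}

Fix $(x_0,\xi_0)$ and set $n_h:=\lceil(h\tau_h)^{-1/2}\rceil$, so that $n_h\to\infty$ and $h\tau_hn_h\to0$. Taking integer parts coordinatewise, define
\[
Q_h:=\lfloor\xi_0/h\rfloor+\{1,\dots,n_h\}^d,\qquad u_h:=n_h^{-d/2}\sum_{k\in Q_h}e^{-ik\cdot x_0}e_k.
\]
For $k\in Q_h$ we have $|hk-\xi_0|\le\sqrt d\,hn_h\to0$. In particular, the normalised sequence $(u_h)$ is $h$-oscillating.

Fix $m\in\Z^d$. Only those $k$ with $k,k+m\in Q_h$ contribute to \eqref{e:formula}. There are $(1+o(1))n_h^d$ of them, and they satisfy, uniformly,
\[
\wh u_h(k+m)\overline{\wh u_h(k)}=n_h^{-d}e^{-im\cdot x_0},\qquad h\tau_h\gamma_h(k,m)=\tau_h\,dH(\xi_0)\cdot m+O(h\tau_hn_h).
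\]
Since $\tau_h\to\infty$, the sum in \eqref{e:formula} tends to $\wh\theta(0)\,b(\xi_0)e^{-im\cdot x_0}$ if $dH(\xi_0)\cdot m=0$, and to $0$ otherwise. In both cases the limit is
\[
\wh\theta(0)\lim_{T\to\infty}\frac1T\int_0^Tb(\xi_0)\,e^{-im\cdot(x_0+s\,dH(\xi_0))}\,ds=\wh\theta(0)\,\big\langle\mu_{x_0,\xi_0},b(\xi)e^{-im\cdot x}\big\rangle.
\]
By \eqref{e:bound} we may sum over $m$, and so $\mu_{x_0,\xi_0}\in\tM(\tau)$. The case $b=1$ shows that the projection of $\mu_{x_0,\xi_0}$ on $\T^d$ belongs to $\cM(\tau)$.

\subsection{Singular position densities}

If $dH(\xi_0)\cdot m=0$ for some $m\in\Z^d\setminus\{0\}$, this projection is carried by the Lebesgue-null set $\{x:e^{im\cdot(x-x_0)}=1\}$. It is then a singular element of $\cM(\tau)$.

Conversely, suppose that no momentum is resonant, and fix $m\ne0$. Then $|dH\cdot m|$ has a positive lower bound on every ball, so $|h\tau_h\gamma_h(k,m)|\to\infty$ uniformly for $hk$ in a ball. For any normalised, $h$-oscillating data, \eqref{e:osc} and the Cauchy--Schwarz inequality now show that the sum in \eqref{e:formula}, with $b=1$, tends to $0$. Hence the only element of $\cM(\tau)$ is $(2\pi)^{-d}dx$. This completes the proof of Theorem~\ref{t:main}. \qed

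\end{document}
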